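\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\newcommand{\R}{\mathbb R}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Kb}{\mathbf K}
\newcommand{\gb}{\mathbf g}
\newcommand{\rb}{\mathbf r}
\newcommand{\AF}{\mathfrak A}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The pointwise Weyl law and rectifiability]{Eigenfunctions of singular measures, the pointwise Weyl law and rectifiability}
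\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an Ahlfors regular measure of dimension $d$ in $\R^N$, and let $\Tb=\AF\mu\AF$, $\AF=(1-\Delta)^{-N/4}$, be the associated Birman--Schwinger operator. Rozenblum proved Weyl's law for the eigenvalues of $\Tb$ when $\mu$ is rectifiable. We prove a converse, for the pointwise form of the law. If the spectral function of $\Tb$ obeys Weyl's law on a set of positive measure, then $d$ is an integer. It obeys Weyl's law almost everywhere, for every Euclidean metric on $\R^N$, if and only if $\mu$ is rectifiable. These are spectral counterparts of the density theorems of Marstrand and Preiss. In particular, in fractional dimension the on-diagonal heat kernel oscillates at almost every point. No self-similarity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Operators associated with singular measures}
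Rozenblum and Shargorodsky \cite{RSh} and Rozenblum \cite{R} studied operators $\AF^*P\AF$, where $P$ is a measure in $\R^N$ and $\AF$ has the critical order $-N/2$. For Ahlfors regular measures the eigenvalues are $O(k^{-1})$, whatever the dimension of the measure. In the plane this had been observed in \cite{NS,KS}. The main theorem of \cite{R} adds a geometric hypothesis. If the measure lives on a rectifiable set, then the eigenvalues obey Weyl's law, and Connes' integral reproduces the Hausdorff measure. Other orders are treated in \cite{RT}, and \cite{Po} is a recent account of the link between Weyl laws and noncommutative integration.

The present paper concerns the converse. Is rectifiability just a hypothesis which allows approximation by smooth surfaces, or is it a spectral property of the measure? We show that it is a spectral property, provided that one looks at the eigenfunctions as well as the eigenvalues.

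\subsection{The counting function and the spectral function}
Throughout, $0<d\le N$, and $B(x,r)$ is a closed ball. We consider compactly supported Radon measures $\mu\ne0$ such that
\begin{equation}\label{class}
\mu(B(x,r))\le Ar^d\ \text{ for all }x,r,\qquad
\liminf_{r\to0}r^{-d}\mu(B(x,r))>0\ \ \mu\text{-a.e.}
\end{equation}
This class contains every Ahlfors $d$-regular measure, and its products with bounded nonnegative densities.

By a \emph{Euclidean metric} we mean a constant positive definite matrix $\gb$ with $\det\gb=1$. Put $\AF_\gb=(1-\operatorname{div}\gb^{-1}\nabla)^{-N/4}$. Let $\Tb_{\mu,\gb}=\AF_\gb\mu\AF_\gb$ be the operator in $L_2(\R^N)$ with quadratic form $\int|\AF_\gb v|^2d\mu$. Let $\la_k$ be its positive eigenvalues and $v_k$ the corresponding real orthonormal eigenfunctions. The functions $\varphi_k=\la_k^{-1/2}\AF_\gb v_k$ are continuous and orthonormal in $L_2(\mu)$. The \emph{spectral function} and the counting function are
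\[
n(\la;x)=\sum_{\la_k>\la}\varphi_k(x)^2,\qquad n(\la)=\int n(\la;x)\,d\mu(x).
\]
We say that the \emph{pointwise Weyl law} holds at $x$ if $\la\,n(\la;x)$ has a finite limit as $\la\to0$. The value of the limit is not prescribed.

One cannot expect the existence of asymptotics for $n(\la)$ to detect rectifiability. Such asymptotics hold for strings with non-arithmetic self-similar mass distribution \cite{SV}. In the critical case they hold, in probability, for the planar Liouville measure \cite{BW}, whose dimension is fractional. Integration in $x$ averages out the geometry.

\subsection{Main results}
Write $\mu_{x,r}(S)=r^{-d}\mu(x+rS)$. A \emph{tangent measure} of $\mu$ at $x$ is a nonzero vague limit of measures $c_j\mu_{x,r_j}$ with $c_j>0$, $r_j\to0$. A measure is \emph{flat} if it has the form $\theta\Hc^d|_V$, with $\theta>0$ and $V$ a $d$-dimensional linear subspace. It is \emph{$d$-rectifiable} if it is absolutely continuous with respect to $\Hc^d$ and carried by countably many Lipschitz images of $\R^d$. We denote by $\omega_{N-1}$ the area of the unit sphere in $\R^N$.

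The first theorem involves a single operator.

\begin{thm}\label{ThA}
Let $\mu$ satisfy \eqref{class}, and fix $\gb$. Suppose that the pointwise Weyl law for $\Tb_{\mu,\gb}$ holds on a set $S$ with $\mu(S)>0$. Then $d$ is an integer. At $\mu$-almost every $x\in S$, the measure $\mu$ has a flat tangent measure, and
\begin{equation}\label{Weyl}
\lim_{\la\to0}\la\,n(\la;x)=\frac{\omega_{N-1}}{d\,(2\pi)^N}.
\end{equation}
\end{thm}

The second one characterizes rectifiability.

\begin{thm}\label{ThB}
Let $\mu$ satisfy \eqref{class}, and let $S$ be a Borel set with $\mu(S)>0$. The following are equivalent.
\begin{enumerate}
\item $d$ is an integer and $\mu|_S$ is $d$-rectifiable.
\item For every Euclidean metric $\gb$, the pointwise Weyl law for $\Tb_{\mu,\gb}$ holds $\mu$-almost everywhere on $S$.
\end{enumerate}
\end{thm}

In fractional dimension the failure of the law is quantitative. It is also visible in the on-diagonal heat kernel $p_t(x)=\sum_ke^{-t/\la_k}\varphi_k(x)^2$. For $N=2$ this is the heat kernel of Brownian motion, killed at a constant rate and time-changed by $\mu$.

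\begin{cor}\label{CorC}
Let $\mu$ be Ahlfors $d$-regular with $d\notin\mathbb N$, and let $\gb=1$. There is $\delta>0$, depending only on $N$, $d$ and the regularity constant, such that
\[
\limsup_{\la\to0}\la\,n(\la;x)-\liminf_{\la\to0}\la\,n(\la;x)\ge\delta\qquad\mu\text{-a.e.}
\]
For $\mu$-almost every $x$, the function $t\,p_t(x)$ has no finite limit as $t\to0$.
\end{cor}

One question is left open. For integer $d<N$, we do not prove that a single metric suffices in Theorem~\ref{ThB}. With one metric we obtain only the conclusions of Theorem~\ref{ThA}.

\subsection{Related results and the method}
If $n(\la;x)$ is replaced by $\mu(B(x,r))$, then the integrality of $d$ becomes Marstrand's theorem \cite{Mar}, and Theorem~\ref{ThB} becomes the theorem of Preiss \cite{Pr}. Similar characterizations are known in terms of singular integrals \cite{MP} and of regularized distance functions \cite{DEM}. All these quantities are explicit integrals against $\mu$. The spectral function is not, and the moment method of \cite{Pr} does not apply to it.

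Oscillation of on-diagonal heat kernels was proved by Kajino \cite{Kaj} for diffusions on self-similar fractals. Berestycki and Wong \cite{BW} proved pointwise fluctuations for the Liouville measure. Both results use an exact scaling structure. We know of no earlier result which derives geometric regularity of a general measure in $\R^N$ from the pointwise Weyl law.

In Sections \ref{S2} and \ref{S3} we show that the spectral function is continuous under blow-up. This gives the direct half of Theorem~\ref{ThB}, in the spirit of \cite{AHT}. It also reduces the converse to a rigidity problem for \emph{spectrally uniform} measures, which are introduced in Section~\ref{S4}. The core of the paper is Section~\ref{S5}. Passing to tangent measures and touching the support by a ball are ideas of Marstrand, see \cite[Ch.~14]{Mat}. The contradiction then comes from two spectral sources. For $d>2$ it comes from a trace identity, of the kind behind Klein's inequality, which compares a measure with its translates. For $d\le2$ it comes from the fact that a positive definite kernel with constant diagonal is largest on the diagonal. In Section~\ref{S6} we let the metric degenerate and finish the proofs.

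\section{Boundedness and estimates for eigenfunctions}\label{S2}

\subsection{The integral operator}
All functions are real. For $m>0$ put
\[
k_m(x)=K_0(m|x|)=\int_0^\infty e^{-m^2t-|x|^2/4t}\,\frac{dt}{2t}.
\]
This formula does not involve $N$. The Fourier transform is $\widehat{k_m}(\xi)=c_N(m^2+|\xi|^2)^{-N/2}$, where $c_N=(2\pi)^N/\omega_{N-1}$. For $m\ge0$ let
\[
\Ec_m[u]=c_N^{-1}\|(m^2-\Delta)^{N/4}u\|^2_{L_2(\R^N)}.
\]

A measure is \emph{$A$-upper regular} if it satisfies the first condition in \eqref{class}. A \emph{system} is a pair $(\mu,m)$, where $m>0$ and $\mu$ is compactly supported and upper regular. The operator $\Kb$ in $L_2(\mu)$ with kernel $k_m(x-y)$ is Hilbert--Schmidt and strictly positive. From now on, $\la_k$ and $\varphi_k$ denote its eigenvalues and an orthonormal basis of its eigenfunctions. The kernel of $\AF_\gb^2$ is $c_N^{-1}k_1(\gb^{1/2}(x-y))$. So the spectral problem for $\Tb_{\mu,\gb}$ is that of the system $((\gb^{1/2})_*\mu,1)$, with the eigenvalues divided by $c_N$.

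The functions $u_k=\la_k^{-1/2}k_m*(\varphi_k\mu)$ are continuous on $\R^N$. They equal $\la_k^{1/2}\varphi_k$ on $\supp\mu$, and they are $\Ec_m$-orthonormal. A function in $H^{N/2}$ which is $\Ec_m$-orthogonal to all of them vanishes $\mu$-a.e.

For $L>0$ write $k_m=\kappa_{m,L}+k_m^L$, where the two terms are the parts $t<L^2$ and $t>L^2$ of the integral. We abbreviate $\kappa_L=\kappa_{0,L}$. The low-frequency part $u^L$ of a function $u$ is defined by the Fourier multiplier
\[
\sigma=\widehat{k^L_m}/\widehat{k_m}=Q\bigl(L^2(m^2+|\xi|^2)\bigr),\qquad
Q(\tau)=\frac1{\Gamma(N/2)}\int_\tau^\infty e^{-t}t^{N/2-1}dt .
\]
Since $0\le\sigma\le1$, neither $u^L$ nor $u-u^L$ has larger energy than $u$. Constants below do not depend on $m$ or $L$.

\begin{lem}\label{L1}
Let $u\in H^{N/2}(\R^N)$, and let $\mu$ be $A$-upper regular.
\begin{enumerate}
\item[(a)] $\|D^iu^L\|_\infty\le C_iL^{-i}\Ec_m[u]^{1/2}$ for $i\ge1$. Also $\|u^L-u^{L'}\|_\infty\le C\Ec_m[u]^{1/2}$ for $L\le L'\le2L$.
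\item[(b)] $\int|u-u^L|^2d\mu\le CAL^d\Ec_m[u]$. This includes Lebesgue measure, with $d=N$.
\item[(c)] If $\mu(B(x,L))\ge aL^d$, then
$|u^L(x)|^2\le C(A,a)\bigl(\Ec_m[u]+L^{-d}\int u^2d\mu\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality on the Fourier side. One uses the exponential decay of $Q$, and the bound $|Q(\tau)-Q(\tau')|\le C\tau^{N/2}e^{-\tau/2}$ for $\tau\le\tau'\le4\tau$.

For (b), note that $(1-\sigma)^2\widehat{k_m}\le\widehat{\kappa_{m,L}}$. Hence, for smooth $u$ and $f\in L_2(\mu)$ with compact support,
\[
\Bigl(\int(u-u^L)f\,d\mu\Bigr)^2\le\Ec_m[u]\iint\kappa_{m,L}(x-y)f(x)f(y)\,d\mu(x)\,d\mu(y).
\]
By the Schur test the double integral is at most $CAL^d\|f\|^2$. The estimate extends by continuity, and it defines the trace of $u$ on $\mu$. For (c), average over $B(x,L)$ with respect to $\mu$ and use (a) and (b).
\end{proof}

\subsection{Spectral windows}
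For bounded $a,\phi$ with compact support in $(0,\infty)$ put
\[
F_a(x)=\bigl(a(\la_k)u_k(x)\bigr)_k\in\ell^2,\qquad
e_\phi(x,y)=\sum_k\phi(\la_k)u_k(x)u_k(y).
\]
Thus $\langle F_a(x),F_b(y)\rangle=e_{ab}(x,y)$. We write $a/t$ for the function $t\mapsto a(t)/t$. A system is \emph{normalized with constant $A$} if $m\le1$, $\mu$ is $A$-upper regular, and $\mu(B(0,r))\ge A^{-1}r^d$ for $1\le r\le1/m$.

\begin{lem}\label{L2}
Let the system be normalized, $|a|\le1$, and $\supp a\subset[\ell^d/4,4\ell^d]$. Then for every $L>0$
\begin{equation}\label{split}
F_a=F_a^L+\kappa_{m,L}*(F_{a/t}\,\mu),\qquad|D^iF_a^L|\le C_iL^{-i}\quad(i\ge1).
\end{equation}
For $0\le\beta<d$, the $C^\beta$ norm of $y\mapsto F_a(x+\ell y)$ on the unit ball is at most $C(A,\beta)\log\bigl(2+(1+|x|)/\ell\bigr)$.
\end{lem}

\begin{proof}
For a unit vector $c\in\ell^2$ put $u=\langle c,F_a\rangle$ and $\tilde u=\langle c,F_{a/t}\rangle$. Then $u=k_m*(\tilde u\mu)$, and
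\[
\Ec_m[u]\le1,\qquad\int u^2d\mu\le4\ell^d,\qquad\int\tilde u^2d\mu\le4\ell^{-d}.
\]
This gives \eqref{split}. By the Cauchy--Schwarz inequality it also gives $|u-u^\ell|\le C$.

The Schur test shows that $\la_k\le CAm^{-d}$, so we may assume that $\ell\le C/m$. Lemma~\ref{L1}(c) bounds $u^{L_0}(0)$ for $L_0=\min(\max(1,\ell),1/m)$. Let $L_1=1+\ell+|x|$. Using Lemma~\ref{L1}(a), we pass from $u^{L_0}(0)$ to $u^{L_1}(0)$, then to $u^{L_1}(x)$, and then to $u^\ell(x)$. This proves the bound for $\beta=0$, and the same bound holds for $\ell^dF_{a/t}$.

For $\beta>0$ use \eqref{split} with $L=\ell$, and rescale to $\ell=1$. For $t\le1$ and bounded $f$, the $C^\beta$ norm of $e^{-|\cdot|^2/4t}*(f\mu)$ is at most $Ct^{(d-\beta)/2}\sup|f|$. This is integrable against $dt/t$. The Gaussian decay absorbs the logarithmic growth of $f=F_{a/t}$.
\end{proof}

\subsection{The Robin function}
The regular part of the Green function is
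\[
R(x,y)=\log\frac1m-\sum_k\frac{\la_k}{1+\la_k}u_k(x)u_k(y),\qquad R(x)=R(x,x).
\]
The series converges, since $\sum_k\la_ku_k(x)^2=\int k_m(x-y)^2d\mu(y)$.

\begin{lem}\label{L3}
\begin{enumerate}
\item[(a)] $R(x)$ is a decreasing convex function of $\mu$.
\item[(b)] If $mL\le1$, then
\[
\log L-C-\int\kappa_L(x-y)^2d\mu(y)\le R(x)\le\log(1/m),
\]
with $C=C(N)$. If $m\le1$ and $\mu(B(x,1))\ge a$, then $|R(x)|\le C(A,a)$.
\item[(c)] For normalized systems with a given constant, the kernels $R(x,y)$ are bounded in $C^\beta_{\rm loc}(\R^{2N})$ for every $\beta<d$.
\end{enumerate}
\end{lem}

\begin{proof}
Expansion in the $u_k$ shows that
\[
\log\frac1m-R(x)=\inf_{v}\Bigl\{\Ec_m[v]+\int\bigl(k_m(y-x)-v(y)\bigr)^2d\mu(y)\Bigr\}.
\]
Here $v$ runs over $H^{N/2}$, or equivalently over $C_0^\infty$. This proves (a).

Substitute $v=v_0+w$ with $v_0=k_m^L(\cdot-x)$. Then $\Ec_m[v_0,w]=w^L(x)$. Also $\Ec_m[v_0]=\log(1/mL)+O(1)$, because $k_m^L(0)=\log(1/mL)+O(1)$ and $\int\sigma(1-\sigma)\widehat{k_m}\,d\xi=O(1)$. Therefore
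\begin{multline*}
\log L-R(x)=O(1)\\+\inf_w\Bigl\{2w^L(x)+\Ec_m[w]+\int\bigl(\kappa_{m,L}(y-x)-w(y)\bigr)^2d\mu(y)\Bigr\}.
\end{multline*}
The choice $w=0$ gives the lower bound in (b). If $L=1$ and $\mu(B(x,1))\ge a$, then the infimum is bounded below by Lemma~\ref{L1}(c).

For (c), write $t/(1+t)=\sum_{j\in\mathbb Z}a_j(t)^2$, with $\supp a_j\subset[2^{j-1},2^{j+1}]$ and $a_j^2\le C\min(1,2^j)$. Apply Lemma~\ref{L2} with $\ell=2^{j/d}$. On a fixed bounded set, the $C^\beta$ norm of $e_{a_j^2}$ is $O\bigl((1+j^2)2^{j(1-\beta/d)}\bigr)$ for $j\le0$. For $j>0$ it is $O\bigl(2^{-j\min(\beta,1)/d}\bigr)$ modulo constants. These bounds are summable when $0<\beta<d$, and $R(0)$ is bounded by (b).
\end{proof}

\section{Blow-up limits}\label{S3}

Let $\Ac$ be the class of measures $\nu$ whose support $E$ contains $0$, and which satisfy
\[
A^{-1}r^d\le\nu(B(x,r))\le Ar^d\qquad(x\in E,\ r>0)
\]
for some $A$. Each $\nu\in\Ac$ is the vague limit of the measures in the normalized systems $(\nu|_{B(0,j)},1/j)$. The next statement says that the spectral data do not feel distant parts of the measure.

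\begin{proposition}\label{Loc}
Let $(\mu_j,m_j)$ be normalized systems with a common constant. Suppose that $m_j\to0$ and $\mu_j\to\nu\in\Ac$. Then their kernels $e_\phi$, for $\phi\in C_0(0,\infty)$ with compact support, and their kernels $R$ converge locally uniformly. The limits $e_\phi^\nu$ and $R^\nu$ depend only on $\nu$.
\end{proposition}

\begin{proof}
For $\psi\in C_0^\infty(\R^N)$ and $s>0$ put
\begin{align*}
g_j(s)&=\max_{u\in H^{N/2}}\Bigl\{2\int\psi u\,dx-\Ec_{m_j}[u]-s\int u^2d\mu_j\Bigr\},\\
g(s)&=\sup_{v\in C_0^\infty}\Bigl\{2\int\psi v\,dx-\Ec_0[v]-s\int v^2d\nu\Bigr\}.
\end{align*}
We first show that $g_j(s)\to g(s)$. Clearly $\liminf g_j(s)\ge g(s)$.

By Lemma~\ref{L1}, $(\int\psi u)^2\le C(\Ec_{m_j}[u]+\int u^2d\mu_j)$. So the maximizers $f_j$ have bounded energy and bounded norms in $L_2(\mu_j)$. Fix $\ve\le1$ and let $w_j=f_j^\ve$ be the low-frequency part. By Lemma~\ref{L1}(b), the functional at $w_j$ is at least $g_j(s)-C\ve^{d/2}$.

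Let $\Dc$ be the completion of $C_0^\infty$ in the norm $\Ec_0^{1/2}$. An element of $\Dc$ is determined by its distributional gradient. Pass to a subsequence along which $\limsup g_j(s)$ is attained. By Lemma~\ref{L1}(a),(c), we may assume that $w_j\to w$ in $C^\infty_{\rm loc}$, and that $w_j\rightharpoonup\bar w$ in $\Dc$. Then $\nabla\bar w=\nabla w$ and $\int w^2d\nu\le\liminf\int w_j^2d\mu_j$.

Let $\chi_L=\chi(\cdot/L)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. For $1\le L\le1/m_j$ write $w_j=w_j^L+(w_j-w_j^L)$, and rescale by $L$. By Lemma~\ref{L1}, the first term becomes bounded in $C^\infty_{\rm loc}$ and the second in $H^{N/2}$. Since $\Ec_0$ is scale invariant, $\Ec_0[\chi_Lw_j]\le C$. Hence $\Ec_0[\chi_Lw]\le C$ for all $L\ge1$. It follows that, as $L\to\infty$, $\chi_Lw\rightharpoonup\bar w$ in $\Dc$ and $\chi_Lw\to w$ in $L_2(\nu)$. By Mazur's lemma, suitable convex combinations converge strongly in both spaces. Therefore
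\[
g(s)\ge2\int\psi w\,dx-\Ec_0[\bar w]-s\int w^2d\nu\ge\limsup g_j(s)-C\ve^{d/2}.
\]
Letting $\ve\to0$ proves that $g_j(s)\to g(s)$.

Now expand in eigenfunctions. With $b_k=\int\psi u_k\,dx$,
\[
g_j(s)=\iint k_{m_j}(x-y)\psi(x)\psi(y)\,dx\,dy-\sum_k\frac{s\la_k}{1+s\la_k}b_k^2 .
\]
The functions $k_m-\log(1/m)$ converge in $L_{1,\rm loc}$ as $m\to0$. Taking $s=1$, we see that $\iint R\,\psi\otimes\psi$ converges.

Next consider the positive measures $\sum_k\la_k(1+\la_k)^{-2}b_k^2\,\delta_{\la_k}$. For $s\ne1$, the integral of $(1+t)/(1+st)$ against such a measure equals $(g_j(1)-g_j(s))/(s-1)$. The choice $s=2$ bounds the masses. These functions span a dense subspace of $C[0,\infty]$. Hence $\iint e_\phi\,\psi\otimes\psi$ converges too. All the limits are determined by $g$. The kernels are symmetric, and they are equicontinuous by Lemmas \ref{L2} and \ref{L3}. The proposition follows.
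\end{proof}

We record some consequences.

(P1) The kernels $e_\phi^\nu$ and $R^\nu$ depend continuously on $\nu$, locally uniformly, among measures in $\Ac$ with a common constant. This follows by a diagonal argument.

(P2) They are covariant under orthogonal maps. If $\nu$ is supported in a subspace $\R^n$, their restrictions to $\R^n$ can be computed inside $\R^n$, because $k_m$ does not depend on the dimension.

(P3) The system $(s\mu,m)$ has data $s\la_k$, $u_k$. The system $(\mu_{x,r},mr)$ has data $r^{-d}\la_k$, $u_k(x+r\,\cdot)$. Therefore, for $x\in E$,
\begin{gather*}
e^{s\nu}_\phi=e^\nu_{\phi(s\cdot)},\qquad
e_\phi^{\nu_{x,r}}(y,y')=e^\nu_{\phi(\cdot/r^d)}(x+ry,x+ry'),\\
R^{\nu_{x,r}}(y)=R^{r^{-d}\nu}(x+ry)-\log r,\\
R^\nu(x)-R^{s\nu}(x)=e^\nu_{\phi_s}(x,x),\qquad\phi_s(t)=\frac{st}{1+st}-\frac t{1+t}.
\end{gather*}
The last kernel is the sum of its dyadic pieces, which converges uniformly by Lemma~\ref{L2}.

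(P4) The limit kernels are positive definite. So there are Hilbert space valued functions $F_a$ with $\langle F_a(x),F_b(y)\rangle=e^\nu_{ab}(x,y)$. Lemmas \ref{L2} and \ref{L3} persist in the limit. In \eqref{split}, $\kappa_{m,L}$ and $\mu$ are replaced by $\kappa_L$ and $\nu$. Indeed, once derivatives are replaced by difference quotients, each estimate is an inequality between values of the kernels and uniformly convergent integrals of them. By Fatou's lemma we also have $e_\phi^\nu(\cdot,0)\in L_2(\nu)$, since $\int e_\phi(z,0)^2d\mu(z)=e_{t\phi^2}(0,0)$ for a system.

\section{Spectrally uniform measures}\label{S4}

\begin{defin}
A measure $\nu\in\Ac$ is \emph{spectrally uniform} if there is a constant $c$ such that
\[
e_\phi^\nu(x,x)=c\int_0^\infty\phi(t)\frac{dt}t
\]
for all $x\in E$ and all continuous $\phi$ with compact support in $(0,\infty)$.
\end{defin}

\begin{lem}\label{L4}
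If $\nu$ is spectrally uniform, then $c=1/d$, and $R^\nu$ takes a constant value $\rb(\nu)$ on $E$. The measures $s\nu$ and $\nu_{x,r}$, $x\in E$, are spectrally uniform, and
\[
\rb(s\nu)=\rb(\nu)-d^{-1}\log s,\qquad\rb(\nu_{x,r})=\rb(\nu).
\]
Limits of spectrally uniform measures with a common regularity constant are spectrally uniform, and $\rb$ is continuous along such sequences.
\end{lem}

\begin{proof}
We have $\int\phi_s\,dt/t=\log s$. So (P3) gives $R^{s\nu}=R^\nu-c\log s$ on $E$, and
\[
R^{\nu_{x,r}}(0)=R^\nu(x)+(cd-1)\log r .
\]
The left side is bounded in $r$ by Lemma~\ref{L3}(b). Hence $c=1/d$. For $x,y\in E$ we now have
\[
R^\nu(y)-R^\nu(x)=R^{\nu_{x,r}}\bigl((y-x)/r\bigr)-R^{\nu_{x,r}}(0).
\]
This tends to $0$ as $r\to\infty$, by Lemma~\ref{L3}(c). The other statements follow from (P1) and (P3).
\end{proof}

For $\nu\in\Ac$ let $\Tc(\nu)$ be the closure of $\{\nu_{x,r}:x\in E,\ r>0\}$. It is compact, and $\Tc(\nu')\subset\Tc(\nu)$ whenever $\nu'\in\Tc(\nu)$. If $\nu$ is spectrally uniform, then so are all members of $\Tc(\nu)$, with the same value of $\rb$. If $E\ne\R^N$, then some member is supported in a closed half-space bounded by a hyperplane through $0$. To see this, blow up at a point of $E$ nearest to a point outside $E$.

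The number $\rb$ plays the role of minus the logarithm of a density. It controls the regularity constants.

\begin{lem}\label{L5}
There is $C=C(N,d)$ such that every spectrally uniform measure satisfies
\[
C^{-1}e^{-d\rb(\nu)}r^d\le\nu(B(x,r))\le Ce^{-d\rb(\nu)}r^d\qquad(x\in E,\ r>0).
\]
\end{lem}

\begin{proof}
Multiplying $\nu$ by a constant, we may assume that $r^{-d}\nu(B(x,r))$ has supremum $1$ over all balls. Then some $\nu_{x,r}$ with $x\in E$ gives mass at least $2^{-d-1}$ to $B(0,1)$. By Lemma~\ref{L3}(b), $|\rb(\nu)|\le C(N,d)$.

By the same lemma, every $\nu'\in\Tc(\nu)$ satisfies $\int\kappa_L^2\,d\nu'\ge\log L-C$. Fix $L=L(N,d)$ such that the right side is at least $1$. Since $\nu'$ is $1$-upper regular, there is $\Lambda=\Lambda(N,d)$ such that the exterior of $B(0,\Lambda)$ contributes at most $1/2$. Also $\int\kappa_L^4\,d\nu'\le C$. By the Cauchy--Schwarz inequality, $\nu'(B(0,\Lambda))\ge C^{-1}$.
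\end{proof}

\begin{lem}\label{L6}
Flat measures are spectrally uniform. Conversely, a spectrally uniform measure supported in a $d$-dimensional subspace is flat.
\end{lem}

\begin{proof}
A flat measure satisfies $\nu_{x,r}=\nu$. By (P3), the positive functional $\phi\mapsto e^\nu_\phi(x,x)$ is independent of $x\in E$ and invariant under dilations. So it is a multiple of Haar measure.

For the converse we may take $N=d$, by (P2). Then $\nu=\theta(x)\,dx$ with bounded $\theta$. At a Lebesgue point with $\theta(x)>0$, the blow-up is $\theta(x)\,dy$. By Lemma~\ref{L4}, $\theta(x)$ then equals the number $\theta_0$ determined by $\rb(\theta_0\,dy)=\rb(\nu)$. If $E=\R^d$, lower regularity gives $\theta>0$ a.e., and we are done.

Otherwise some $\nu'\in\Tc(\nu)$ is supported in a half-space, and $\nu'\le\theta_0\,dy$. Let $\nu''$ be its reflection in the boundary hyperplane. Then $\frac12(\nu'+\nu'')\le\frac12\theta_0\,dy$. Lemma~\ref{L3}(a) gives
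\[
\rb(\nu)+d^{-1}\log2=R^{\theta_0dy/2}(0)\le\tfrac12\bigl(R^{\nu'}(0)+R^{\nu''}(0)\bigr)=\rb(\nu),
\]
a contradiction.
\end{proof}

\section{Flat tangent measures}\label{S5}

\begin{thm}\label{Flat}
If $\nu$ is spectrally uniform, then $d$ is an integer and $\Tc(\nu)$ contains a flat measure.
\end{thm}

The proof occupies this section.

\subsection{Reduction to the nondegenerate case}
Choose a member of $\Tc(\nu)$ whose support spans a subspace of the smallest possible dimension $n$. Replace $\nu$ by this member and, by (P2), work in $\R^n$. Then $n\ge d$, and
\begin{equation}\label{nondeg}
\text{no member of $\Tc(\nu)$ is supported in a hyperplane of }\R^n.
\end{equation}
If $n=d$, Lemma~\ref{L6} finishes the proof. We assume that $n>d$ and derive a contradiction.

No member of $\Tc(\nu)$ is supported in the zero set of a nonzero polynomial. Otherwise take such a polynomial of least degree. Its gradient is nonzero at some point of the support, and a blow-up at that point contradicts \eqref{nondeg}.

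It follows that Taylor polynomials are determined on $E$:
\begin{equation}\label{jets}
\deg p\le j,\quad p(x)=o(|x|^j)\ \text{ as }x\to0,\ x\in E\quad\Longrightarrow\quad p=0 .
\end{equation}
Indeed, the lowest homogeneous part of $p$ vanishes on the support of any blow-up at $0$. The same holds at every point of $E$.

\subsection{Dimension greater than two}
Let $d>2$, and fix $\gamma\in(0,1)$ with $2+\gamma<d$. Put
\[
\delta_hf(x)=f(x+h)+f(x-h)-2f(x).
\]
By Lemma~\ref{L3}(c), $R^\nu$ is bounded in $C^{2+\gamma}$ on unit balls centred on $E$. It is constant on $E$. By \eqref{jets}, its gradient and Hessian vanish on $E$. Hence
\begin{equation}\label{small}
|\delta_hR^\nu(x)|\le C|h|^{2+\gamma}\qquad(x\in E,\ |h|\le1).
\end{equation}
We show that, on average, this second difference must be of order $|h|^2$.

By the pigeonhole principle there are arbitrarily large $\Lambda$ such that the shell $\Lambda-\sqrt\Lambda<|x|\le\Lambda$ has $\nu$-measure $O(\Lambda^{d-1/2})$. For these $\Lambda$ consider the system $\mu=\nu|_{B(0,\Lambda)}$, $m=\Lambda^{-1/2}$, with Robin function $R$.

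If $x\in E$ and $|x|\le\Lambda-\sqrt\Lambda$, then the system $(\mu_{x,1},m)$ is normalized. Proposition~\ref{Loc}, (P1) and the compactness of $\Tc(\nu)$ show that $R-R^\nu\to0$ on $B(x,1)$ as $\Lambda\to\infty$, uniformly in such $x$. On the shell, $\delta_hR\le\log\Lambda+C$ by Lemma~\ref{L3}(b). So \eqref{small} gives, for fixed $h$,
\begin{equation}\label{upper}
\int\delta_hR\,d\mu\le\bigl(C|h|^{2+\gamma}+o(1)\bigr)\Lambda^d .
\end{equation}

Let $\mu_h$ be the translate of $\mu$ by $h$. In the Hilbert space $(H^{n/2},\Ec_m)$, let $T$ and $T_h$ be the operators with forms $\int u^2d\mu$ and $\int u^2d\mu_h$. Both are Hilbert--Schmidt. With $f(t)=t/(1+t)$,
\[
\Tr f(T)T_h=\sum_kf(\la_k)\int u_k(x+h)^2d\mu(x)=\int\Bigl(\log\frac1m-R(x+h)\Bigr)d\mu(x).
\]
Translations are unitary. So $\Tr f(T_h)T=\Tr f(T)T_{-h}$ and $\Tr f(T_h)T_h=\Tr f(T)T$. Together with the resolvent identity, this yields
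\begin{equation}\label{trace}
\int\delta_hR\,d\mu=\Tr\bigl[(f(T)-f(T_h))(T-T_h)\bigr]=\|Z_h\|_{\rm HS}^2,
\end{equation}
where $Z_h=(1+T)^{-1/2}(T-T_h)(1+T_h)^{-1/2}$.

We bound the right side from below. Since $d<n$, no member of $\Tc(\nu)$ is a multiple of Lebesgue measure near $0$. By compactness there are $c>0$ and a finite set of smooth functions supported in $B(0,2)$ with the following property: for every $\nu'\in\Tc(\nu)$, one of these functions $\psi$ satisfies $|\int\nabla\psi\,d\nu'|\ge c$.

Choose at least $c\Lambda^d$ points $x_i\in E\cap B(0,\Lambda/2)$ at mutual distances greater than $6$. Let $\psi_i$ be the function associated with $\nu_{x_i,1}$, translated to $x_i$. Let $\zeta_i$ be the translate to $x_i$ of a fixed smooth function which equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. The supports are disjoint for different $i$, and $\Ec_m[u]\le C\|u\|^2_{H^n}$. Hence the maps
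\[
(b_i)\mapsto(1+T_h)^{1/2}\sum_ib_i\psi_i,\qquad(b_i)\mapsto(1+T)^{1/2}\sum_ib_i\zeta_i
\]
are bounded on $\ell^2$, uniformly in $\Lambda$ and $h$. Compressing $Z_h$ by these maps and keeping only the diagonal entries, we get
\[
C\|Z_h\|^2_{\rm HS}\ge\sum_i\Bigl(\int\psi_i\,d(\mu-\mu_h)\Bigr)^2
=\sum_i\Bigl(h\cdot\int\nabla\psi_i\,d\nu+O(|h|^2)\Bigr)^2 .
\]
Sum this over the $n$ coordinate vectors $h$ of length $\ve$. For small $\ve$ the sum is at least $c'\ve^2\Lambda^d$, with $c'>0$ independent of $\ve$ and $\Lambda$. By \eqref{upper} and \eqref{trace}, $c'\ve^2\le C\ve^{2+\gamma}$ for all small $\ve$. This is a contradiction.

\subsection{Dimension at most two}
Let $d\le2$. Fix a continuous function $a$ supported in $[1/2,2]$, with $\int a^2t^{-2}dt=d$. Put $F=F_a$ and $\widetilde F=F_{a/t}$. Then $\langle\widetilde F(x),F(x)\rangle=1$ on $E$. All the kernels $e_\phi^\nu$ have constant diagonal on $E$. Therefore, for $x,y\in E$,
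\begin{align*}
W(x,y)&:=|F(y)|^2-\langle F(x),F(y)\rangle=\tfrac12|F(x)-F(y)|^2,\\
\widetilde W(x,y)&:=1-\langle\widetilde F(x),F(y)\rangle=\tfrac12|F_{a/\sqrt t}(x)-F_{a/\sqrt t}(y)|^2 .
\end{align*}
In particular $0\le\widetilde W\le CW$. Similarly, $|\widetilde F(x)-\widetilde F(y)|\le C|F(x)-F(y)|$. By (P4),
\begin{equation}\label{eig}
F=F^L+\kappa_L*(\widetilde F\nu),\qquad|D^iF^L|\le C_iL^{-i}.
\end{equation}
Put $U_L=\kappa_L*\nu$. All constants below are uniform over $\Tc(\nu)$.

\emph{Step 1: $F$ is Lipschitz on $E$.} For $d>1$, Lemma~\ref{L2} shows that $F\in C^{\beta}$ with some $\beta>1$. Let $d\le1$. The same lemma shows that $F$ is H\"older continuous on $E$ with some exponent $\alpha\in(0,1)$. For $x,y\in E$ put $h=|x-y|$ and $\eta=F(x)-F(y)$. By \eqref{eig},
\begin{multline*}
\eta=F^1(x)-F^1(y)+\bigl(U_1(x)-U_1(y)\bigr)\widetilde F(y)\\
+\int\bigl(\kappa_1(x-z)-\kappa_1(y-z)\bigr)\bigl(\widetilde F(z)-\widetilde F(y)\bigr)d\nu(z).
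\end{multline*}
Let $h\le1/2$. We have $|U_1(x)-U_1(y)|\le Ch^{d/2}$. The part $|z-y|<2h$ of the integral is $O(h^{\alpha+d}\log(1/h))$. The rest is $O(h+h\int_h^1t^{\alpha+d-2}dt)$. So the integral is $O(h^{\alpha'})$ with $\alpha'=\min(1,\alpha+d/2)$.

Take the inner product with $\eta$, and use $\langle\widetilde F(y),\eta\rangle=-\widetilde W(x,y)=O(|\eta|^2)$. This gives
\[
|\eta|^2\le Ch^{\alpha'}|\eta|+Ch^{d/2}|\eta|^2 .
\]
For small $h$ the last term is absorbed. For other $h$ we use that $F$ is bounded on $E$. Thus the exponent improves from $\alpha$ to $\alpha'$, and it reaches $1$ after finitely many steps.

\emph{Step 2: an identity for Taylor coefficients.} Let $j=1$ if $d\le1$, and $j=2$ if $1<d\le2$. Write $W(x)=W(x,0)$ and $\widetilde W(x)=\widetilde W(x,0)$. By Step 1, both functions are at most $C\min(1,|x|^2)$ on $E$.

Suppose that a function $f$ on $E$ equals $p(x)+o(|x|^j)$ as $x\to0$, for a polynomial $p$ of degree at most $j$. Then $p$ is unique by \eqref{jets}, and we write $D^jf$ for $D^jp(0)$. The function $W$ has such an expansion. For $j=1$ we have $D^1W=0$. For $j=2$ we have $W(x)=\frac12|F'(0)x|^2+o(|x|^2)$, so the trace of $D^2W$ is $|\nabla F(0)|^2$.

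The function $\kappa_L*(\widetilde W\nu)$ also has such an expansion, obtained by differentiating under the integral sign. Indeed, for the Taylor remainder of order two, the region $|z|\le2|x|$ contributes $O(|x|^{2+d}\log(1/|x|))$. The remaining region contributes
\[
O\Bigl(|x|^3\int_{|z|>2|x|}|z|^{-3}\widetilde W(z)\,d\nu(z)\Bigr)=o(|x|^2).
\]

Taking the inner product of \eqref{eig} with $F(0)$, we find that, on $E$,
\[
U_L=|F(0)|^2-W-\langle F^L,F(0)\rangle+\kappa_L*(\widetilde W\nu).
\]
So $U_L$ has an expansion too, and
\begin{equation}\label{key}
D^jU_L=-D^jW+\int(D^j\kappa_L)(-z)\,\widetilde W(z)\,d\nu(z)+O(L^{-j}).
\end{equation}
For $L=1$ this shows that $D^jU_1$ is bounded, uniformly over $\Tc(\nu)$. Apply this bound to $\nu_{0,L}$, and note that $U_L(x)=L^d(\kappa_1*\nu_{0,L})(x/L)$. We get
\begin{equation}\label{scale}
|D^jU_L|\le CL^{d-j}.
\end{equation}
Away from the origin, the derivatives of the kernel are
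\begin{equation}\label{deriv}
(\nabla\kappa_L)(-z)=\frac z{|z|^2}e^{-|z|^2/4L^2},\qquad
\Delta\kappa_L(z)=\Bigl(\frac1{2L^2}-\frac{n-2}{|z|^2}\Bigr)e^{-|z|^2/4L^2}.
\end{equation}

If $d=j$, then \eqref{scale}, applied to the smooth function $U_L-U_1$, gives
\begin{equation}\label{integer}
\sup_{L\ge1}\Bigl|\int D^j(\kappa_L-\kappa_1)(-z)\,d\nu(z)\Bigr|<\infty .
\end{equation}
If $d<j$, let $L\to\infty$ in \eqref{key}, and take the trace when $j=2$. By \eqref{scale}, \eqref{deriv} and dominated convergence,
\begin{align}
\int\frac z{|z|^2}\widetilde W(z)\,d\nu(z)&=0\qquad(d<1),\label{first}\\
|\nabla F(0)|^2+(n-2)\int\frac{\widetilde W(z)}{|z|^2}\,d\nu(z)&=0\qquad(1<d<2).\label{second}
\end{align}
Finally, $1-\widetilde W\in L_2(\nu)$ by (P4). So $\widetilde W$ vanishes only on a set of finite $\nu$-measure.

\emph{Step 3: the case $d\le1$.} Since $d<n$, we have $E\ne\R^n$. Replacing $\nu$ by a member of $\Tc(\nu)$, we may assume that $E\subset\{z_n\ge0\}$. We claim that
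\begin{equation}\label{half}
\int_{|z|>1}\frac{z_n}{|z|^{1+d}}\,d\nu(z)<\infty .
\end{equation}
For $d=1$ this follows from \eqref{integer} and \eqref{deriv} by monotone convergence. For $d<1$, \eqref{first} and $\widetilde W\ge0$ show that $\widetilde W=0$ almost everywhere on $\{z_n>0\}$. This set therefore has finite measure, which again gives \eqref{half}.

The integral in \eqref{half} is scale invariant, apart from its domain. Hence any limit of $\nu_{0,r}$ as $r\to\infty$ is supported in $\{z_n=0\}$. This contradicts \eqref{nondeg}.

\emph{Step 4: the case $d=2$.} Here $n\ge3$. By \eqref{deriv} and lower regularity,
\[
\int\Delta(\kappa_L-\kappa_1)\,d\nu\le C-c\log L .
\]
This contradicts \eqref{integer}.

\emph{Step 5: the case $1<d<2$.} If $n\ge3$, then \eqref{second} forces $\widetilde W=0$ almost everywhere. This is impossible, because $\nu$ has infinite mass.

If $n=2$, then \eqref{second} gives $\nabla F(0)=0$. The same argument applies to each $\nu_{x,1}$, so $\nabla F=0$ on $E$. The function $u=\langle F,F(0)\rangle$ is of class $C^1$ on $\R^2$. Apply $\Delta$ to \eqref{eig} and let $L\to\infty$. Since $d<2$, we obtain
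\[
\Delta u=-2\pi(1-\widetilde W)\,\nu .
\]
So the continuous function $\partial u/\partial z$ is holomorphic off $E$ and vanishes on $E$. By Rad\'o's theorem it is entire; compare \cite{TV}. Thus $\Delta u=0$. But $1-\widetilde W$ is continuous on $E$ and equals $1$ at $0\in E$, a contradiction. This completes the proof of Theorem~\ref{Flat}.\qed

\section{Rectifiable sets}\label{S6}

\subsection{Changing the metric}

\begin{thm}\label{Rigid}
Let $\nu\in\Ac$. If $M_*\nu$ is spectrally uniform for every invertible linear map $M$, then $\nu$ is flat.
\end{thm}

\begin{proof}
By Theorem~\ref{Flat}, $\Tc(\nu)$ contains a flat measure $\nu^0=\theta\Hc^d|_V$. Let $M_t$ be the identity on $V$ and multiplication by $t>0$ on $V^\perp$. Then $\nu^0=(M_t)_*\nu^0$ belongs to $\Tc((M_t)_*\nu)$. Hence
\[
\rb((M_t)_*\nu)=\rb(\nu^0)\qquad\text{for all }t>0 .
\]
By Lemma~\ref{L5}, the measures $(M_t)_*\nu$ are regular with a constant independent of $t$.

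Let $t\to0$ in the upper regularity bound. We find that the cylinder over the ball of radius $r$ in $V$ has $\nu$-measure at most $Cr^d$. Let $t\to\infty$ in the lower bound. We find that
\[
\nu\bigl((x+V)\cap B(x,r)\bigr)\ge C^{-1}r^d\qquad(x\in E,\ r>0).
\]
Taking $r$ large, we conclude that $E$ meets only a finite number $q$ of the planes parallel to $V$.

Fix $x\in E$. As $t\to\infty$, the measures $(M_t)_*\nu_{x,1}$ converge to $\nu_{x,1}|_V$. By Lemma~\ref{L4}, this limit is spectrally uniform, with the value $\rb(\nu^0)$. By Lemma~\ref{L6}, it equals $\nu^0$. So each of the $q$ planes carries a translate of $\nu^0$. It follows that $(M_t)_*\nu\to q\nu^0$ as $t\to0$. Hence $\rb(q\nu^0)=\rb(\nu^0)$, and $q=1$.
\end{proof}

\subsection{Tangent measures}
We use three standard facts about a measure $\mu$ satisfying \eqref{class}. They are Lemma 14.7, Theorem 14.16 and Theorem 16.7 of \cite{Mat}, the last one combined with Lemma 14.5 there.

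(T1) For $\mu$-almost every $x$, tangent measures at $x$ exist and belong to $\Ac$. Each of them is a constant multiple of a limit of measures $\mu_{x,r_j}$.

(T2) For $\mu$-almost every $x$, if $\nu$ is a tangent measure at $x$ and $y\in\supp\nu$, then $\nu_{y,1}$ is a tangent measure at $x$. Tangent measures are preserved by dilations and nonzero limits. So all members of $\Tc(\nu)$ are tangent measures at $x$.

(T3) \emph{The Marstrand--Mattila criterion.} For integer $d$ and a Borel set $S$, the measure $\mu|_S$ is $d$-rectifiable if and only if, at $\mu$-almost every $x\in S$, every tangent measure of $\mu$ is flat.

\subsection{Proofs of the main results}
Condition \eqref{class}, rectifiability and flatness are invariant under invertible linear maps. So, for a fixed metric, it is enough to consider the system $(\mu,1)$. Let $n_\Kb(\la;x)$ be its spectral function. In this normalization, \eqref{Weyl} reads $\la\,n_\Kb(\la;x)\to1/d$.

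Let $x$ be a point of positive lower density. Then the systems $(\mu_{x,r},r)$, $r\le1$, are normalized with a common constant. Denote their kernels by $e^{(r)}_\phi$. For $\phi\in C^1$ with compact support and $\la=r^d$, integration by parts gives
\begin{equation}\label{parts}
e^{(r)}_\phi(0,0)=\sum_k\phi(\la_k/\la)\,\la_k\varphi_k(x)^2
=\int_0^\infty(t\phi(t))'\,\bigl[\la t\,n_\Kb(\la t;x)\bigr]\frac{dt}t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThA}]
Let $x\in S$ satisfy (T1) and (T2), and suppose that $\la\,n_\Kb(\la;x)\to c$. By \eqref{parts}, Proposition~\ref{Loc} and (P3), every tangent measure $\nu$ at $x$ satisfies
\[
e^\nu_\phi(0,0)=c\int\phi\,\frac{dt}t .
\]
By (T2), the same equality holds at every point of $\supp\nu$. Thus \emph{every tangent measure at $x$ is spectrally uniform}. Lemma~\ref{L4} gives $c=1/d$. Theorem~\ref{Flat} and (T2) give the other assertions.
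\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Assume (2), and take a countable dense set of metrics. By Theorem~\ref{ThA}, $d$ is an integer. By the preceding proof, for almost every $x\in S$ and every tangent measure $\nu$ at $x$, the measure $(\gb^{1/2})_*\nu$ is spectrally uniform for all $\gb$ in that set. By Lemma~\ref{L4}, this extends to all $\gb$. Every invertible matrix is a product of a positive scalar, an orthogonal matrix and some $\gb^{1/2}$. Hence $\nu$ is flat, by Theorem~\ref{Rigid}. Now (T3) gives (1).

Assume (1). By (T3), at almost every $x\in S$ all limits of $\mu_{x,r}$ as $r\to0$ are flat. By Proposition~\ref{Loc} and Lemmas \ref{L4} and \ref{L6},
\[
e^{(r)}_\phi(0,0)\to\frac1d\int\phi\,\frac{dt}t
\]
for continuous $\phi$ with compact support. The quantity $\la\,n_\Kb(\la;x)$ is obtained from the left side by taking $\phi(t)=t^{-1}1_{t>1}$. By Lemma~\ref{L2}, the range $2^j\le t\le2^{j+1}$, $j\ge0$, contributes $O(2^{-j})$, uniformly in $r$. The jump at $t=1$ is handled by approximation from above and below. Therefore $\la\,n_\Kb(\la;x)\to1/d$.
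\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
Suppose that no such $\delta$ exists. Then there are measures $\mu^j$ with a common regularity constant, and points $x_j$ satisfying (T1) and (T2), with the following property. All limit points of $\la\,n_\Kb(\la;x_j)$ lie within $1/j$ of some number $c_j$. These limit points are bounded uniformly in $j$, by Lemma~\ref{L2}.

Let $\nu^j$ be a limit of the measures $\mu^j_{x_j,r}$ as $r\to0$. The measures $\nu^j$ have a common regularity constant. By \eqref{parts}, (P3) and (T2),
\[
\Bigl|e_\phi^{\nu^j}(y,y)-c_j\int\phi\,\frac{dt}t\Bigr|\le\frac1j\int|(t\phi)'|\,\frac{dt}t
\qquad(y\in\supp\nu^j).
\]
By (P1), any limit of the $\nu^j$ is spectrally uniform. This contradicts Theorem~\ref{Flat}.

Finally, by Karamata's Tauberian theorem, a finite limit of $t\,p_t(x)$ would imply the pointwise Weyl law at $x$.
\end{proof}

\begin{thebibliography}{99}

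\bibitem{AHT} L. Ambrosio, S. Honda, D. Tewodrose, \emph{Short-time behavior of the heat kernel and Weyl's law on $RCD^*(K,N)$ spaces}, Ann. Global Anal. Geom. \textbf{53} (2018), 97--119.

\bibitem{BW} N. Berestycki, M. D. Wong, \emph{Weyl's law in Liouville quantum gravity}, arXiv:2307.05407.

\bibitem{DEM} G. David, M. Engelstein, S. Mayboroda, \emph{Square functions, nontangential limits, and harmonic measure in codimension larger than $1$}, Duke Math. J. \textbf{170} (2021), 455--501.

\bibitem{Kaj} N. Kajino, \emph{On-diagonal oscillation of the heat kernels on post-critically finite self-similar fractals}, Probab. Theory Related Fields \textbf{156} (2013), 51--74.

\bibitem{KS} M. Karuhanga, E. Shargorodsky, \emph{On negative eigenvalues of two-dimensional Schr\"odinger operators with singular potentials}, J. Math. Phys. \textbf{61} (2020), 051509.

\bibitem{Mar} J. M. Marstrand, \emph{The $(\varphi,s)$ regular subsets of $n$-space}, Trans. Amer. Math. Soc. \textbf{113} (1964), 369--392.

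\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MP} P. Mattila, D. Preiss, \emph{Rectifiable measures in $\R^n$ and existence of principal values for singular integrals}, J. London Math. Soc. \textbf{52} (1995), 482--496.

\bibitem{NS} K. Naimark, M. Solomyak, \emph{The eigenvalue behaviour for the boundary value problems related to self-similar measures on $\R^d$}, Math. Res. Lett. \textbf{2} (1995), 279--298.

\bibitem{Po} R. Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis}, arXiv:2604.15008.

\bibitem{Pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. \textbf{125} (1987), 537--643.

\bibitem{R} G. Rozenblum, \emph{Eigenvalues of singular measures and Connes' noncommutative integration}, J. Spectr. Theory \textbf{12} (2022), 259--300.

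\bibitem{RSh} G. Rozenblum, E. Shargorodsky, \emph{Eigenvalue estimates and asymptotics for weighted pseudodifferential operators with singular measures in the critical case}, in: Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.

\bibitem{RT} G. Rozenblum, G. Tashchiyan, \emph{Eigenvalues of the Birman--Schwinger operator for singular measures: the noncritical case}, arXiv:2107.04682.

\bibitem{SV} M. Solomyak, E. Verbitsky, \emph{On a spectral problem related to self-similar measures}, Bull. London Math. Soc. \textbf{27} (1995), 242--248.

\bibitem{TV} X. Tolsa, J. Verdera, \emph{May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure?}, Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006), 479--494.

\end{thebibliography}

\end{document}
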